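\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{plan}{Plan of the paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbf{S}^{N-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}

\title[Uniqueness and stability of fractional Sobolev extremals]{Uniqueness and sharp stability of extremals for the fractional Sobolev inequality with $p>2$ and $s$ close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

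\begin{abstract}
Let $2<p<N$. For all $s$ sufficiently close to $1$, we prove that the extremal of the fractional Sobolev inequality in $D^{s,p}(\R^N)$ is unique up to symmetries and nondegenerate, and that it generates all positive finite energy solutions of the critical equation. We also prove stability with the optimal exponent $p$ and a constant independent of $s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Let $1<p<N$ and $p^*=Np/(N-p)$. The sharp Sobolev inequality
\begin{equation}\label{local}
\mathcal S_p\,\|u\|_{p^*}^p\le \|\nabla u\|_p^p,\qquad u\in D^{1,p}(\R^N),
\end{equation}
is understood at three levels. First, by the work of Aubin \cite{Au} and Talenti \cite{Ta} (see also \cite{CNV}), its extremals are the multiples, translates and dilates of the single function
\begin{equation}\label{bubble}
U(x)=\Big(1+c_{N,p}\,|x|^{\frac p{p-1}}\Big)^{\frac{p-N}p},\qquad c_{N,p}=\frac{p-1}{N-p}\,N^{-\frac1{p-1}},
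\end{equation}
which solves $-\Delta_pU=U^{p^*-1}$. Second, this equation has no other positive finite energy solution, up to translations and scalings. The radial case is due to Guedda and V\'eron \cite{GV}, and the general case was reduced to it in \cite{DMMS,Ve,Sc}. Third, the deficit in \eqref{local} controls the distance from the extremals. This was proved by Bianchi and Egnell \cite{BE} for $p=2$, by Figalli and Neumayer \cite{FN} for $p>2$, and by Figalli and Zhang \cite{FZ} for all $p$ with the optimal exponent $\max\{2,p\}$.

\smallskip
We are concerned with the same three questions for the fractional inequality
\begin{equation}\label{sobolev}
\mathcal S_{p,s}\,\|u\|_q^p\le [u]_{s,p}^p:=\int_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy,\qquad q=\frac{Np}{N-sp}.
\end{equation}
Here $0<s<1$, and $\mathcal S_{p,s}$ is the best constant on $D^{s,p}(\R^N)=\{u\in L^q(\R^N):[u]_{s,p}<\infty\}$. The associated critical equation is
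\begin{equation}\label{critical}
(-\Delta_p)^su=u^{q-1},\qquad u>0\ \text{ in }\R^N,
\end{equation}
where $(-\Delta_p)^s$ is the differential of $\frac1p[\,\cdot\,]_{s,p}^p$. For $p=2$ the problem is conformally invariant, and the three questions were answered in \cite{Li}, \cite{CLO} and \cite{CFW}, respectively.

For $p\ne2$, Brasco, Mosconi and Squassina \cite{BMS} showed that every extremal is bounded, radial and monotone, and is asymptotic to a multiple of $|x|^{-(N-sp)/(p-1)}$. They conjectured an explicit formula for the extremals, which would imply in particular that these form a single orbit of the symmetry group. Recently Li, Shen and Wang \cite{LSW} proved that all finite energy solutions of \eqref{critical} are radial; see also \cite{XY}. However, the radial equation is still nonlocal and nonlinear, so symmetry alone does not give a classification. We know of no published uniqueness theorem, and no published sharp stability estimate, for \eqref{sobolev} with $p>2$.

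Our main result answers the three questions for every $2<p<N$ and a whole interval of values of $s$.

\begin{theorem}\label{main}
Let $2<p<N$. There exist $s_0\in(0,1)$ and $c>0$, depending only on $N$ and $p$, such that for every $s\in(s_0,1)$ there is a positive, radially decreasing function $U_s$ with the following properties.
\begin{enumerate}
\item[(i)] Equality holds in \eqref{sobolev} exactly on the set
\[
\mathcal M_s=\Big\{\alpha\,U_s\Big(\frac{\cdot-x_0}t\Big):\ \alpha\in\R,\ t>0,\ x_0\in\R^N\Big\}.
\]
\item[(ii)] The weak solutions of \eqref{critical} in $D^{s,p}(\R^N)$ are exactly the functions
\[
t^{\frac{sp-N}p}\,U_s\Big(\frac{x-x_0}t\Big),\qquad t>0,\ x_0\in\R^N.
\]
\item[(iii)] For every $u\in D^{s,p}(\R^N)$,
\begin{equation}\label{stability}
[u]_{s,p}^p-\mathcal S_{p,s}\,\|u\|_q^p\ \ge\ c\inf_{V\in\mathcal M_s}[u-V]_{s,p}^p.
\end{equation}
Among functions with $[u]_{s,p}=1$, the exponent $p$ on the right-hand side cannot be replaced by a smaller one.
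\end{enumerate}
\end{theorem}

\begin{remark}
The extremal $U_s$ is also nondegenerate (Remark \ref{nondeg}). After normalization it converges to $U$ as $s\to1$, and its decay estimate is uniform in $s$ (Proposition \ref{decay}). The symmetry theorem of \cite{LSW} is used only to extend (ii) from radially decreasing solutions to arbitrary ones.

The threshold $s_0$ comes from a compactness argument and is not explicit. We make no claim for smaller $s$, and we do not identify $U_s$ by a formula.
\end{remark}

Perturbing from $s=1$ is a familiar idea when $p=2$: Fall and Valdinoci \cite{FV} used it for ground states of the fractional Schr\"odinger equation. For $p>2$ the linearized energy at a solution $u$ is
\[
\int_{\R^{2N}}|u(x)-u(y)|^{p-2}\,\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{N+sp}}\,dx\,dy.
\]
Its kernel depends on the unknown solution and degenerates wherever $u$ is nearly flat. Closeness of $u$ to $U$ in energy does not exclude thin flat layers, on which $\phi$ could concentrate or jump at little cost.

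We avoid pointwise estimates for $\nabla u$ altogether. We read the radial equation as a conservation law for a positive measure on the set of \emph{intervals} of $(0,\infty)$ (Lemma \ref{flux}). We then regularize $\phi$ by averaging its affine interpolants against this measure. The equation gives an exact formula for the derivative of the average. A three-point inequality, valid for every monotone $u$, controls the error (Lemma \ref{three}). This yields compactness and a sharp lower bound for the linearized energies (Theorem \ref{compact}), so that the spectral gap of \cite{FN} can be applied. A localized Pohozaev inequality (Lemma \ref{poho}) excludes towers of bubbles, which is why (ii) needs no bound on the energy. The last step follows the scheme of \cite{BE}, keeping both the quadratic and the $p$-th order terms as in \cite{FZ}.

\begin{plan}
Section \ref{sec2} contains the notation and the known results we use. In Section \ref{sec3} we prove convergence and uniform decay of radial solutions as $s\to1$. Section \ref{sec4} studies the linearized energy, and Section \ref{sec5} proves Theorem \ref{main}. Appendix \ref{app} gives a concentration-compactness statement for varying $s$.
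\end{plan}

\section{Preliminary results}\label{sec2}

\subsection{Notation}
From now on $2<p<N$ and $3/4\le s<1$. We set
\[
\sigma=sp,\qquad \delta=p-\sigma,\qquad q=\frac{Np}{N-\sigma},\qquad \beta=\frac{N-\sigma}{p-1},\qquad \beta_*=\frac{N-p}{p-1}.
\]
Thus $\sigma\ge3/2$, $\beta\ge\beta_*$, $q-p$ is bounded away from zero, and
\begin{equation}\label{exponents}
\beta(q-1)=N+\frac\sigma{p-1},\qquad \beta(q-2)=\beta(p-2)+\sigma+\frac\sigma{p-1}.
\end{equation}
The constants $c,C>0$ never depend on $s$. We write $J_\gamma(t)=|t|^{\gamma-2}t$, $Du=u(x)-u(y)$, and
\[
\kappa_s=\frac{\delta}{\int_{\Sp}|\omega_1|^p\,d\omega},\qquad d\mu=\frac{\kappa_s\,dx\,dy}{|x-y|^{N+\sigma}},\qquad \E_s(u)=\int|Du|^p\,d\mu,\qquad S_s=\kappa_s\,\mathcal S_{p,s}.
\]
For $\varphi\in C_c^\infty(\R^N)$ we have $\E_s(\varphi)\le C\|\varphi\|_{W^{1,p}}^p$, and Taylor's formula gives $\E_s(\varphi)\to\|\nabla\varphi\|_p^p$ as $s\to1$. Along a sequence $s_n\to1$ we write $\E_n=\E_{s_n}$, and we omit the index from $\sigma,\delta,q,\beta,\mu$ and from the kernels. Finally,
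\[
E=\int_{\R^N} U^{p^*}dx=\int_{\R^N}|\nabla U|^p\,dx,\qquad\text{so that}\quad \mathcal S_p=E^{1-p/p^*}.
\]

\subsection{Elementary inequalities}
For $\gamma\in[p,p^*]$ and $t,h\in\R$ let
\[
F_1^\gamma(t,h)=\frac2\gamma\big(|t+h|^\gamma-|t|^\gamma-\gamma J_\gamma(t)\,h\big),\qquad F_2^\gamma(t,h)=\big(J_\gamma(t+h)-J_\gamma(t)\big)\,h.
\]
These functions are $\gamma$-homogeneous and positive for $h\ne0$, and $F_i^\gamma(\pm1,h)=(\gamma-1)h^2+O(|h|^3)$ as $h\to0$. Hence, uniformly in $\gamma$,
\begin{equation}\label{el1}
F_i^\gamma(t,h)\asymp |t|^{\gamma-2}h^2+|h|^\gamma,
\end{equation}
and for every $\varepsilon>0$ there are $\theta,C_\varepsilon>0$ such that
\begin{align}
F_i^\gamma(t,h)&\ge(\gamma-1-\varepsilon)\,|t|^{\gamma-2}h^2\qquad\text{if }|h|\le\theta|t|,\label{el2}\\
F_i^\gamma(t,h)&\le(\gamma-1+\varepsilon)\,|t|^{\gamma-2}h^2+C_\varepsilon|h|^\gamma.\label{el3}
\end{align}

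\subsection{Functional framework}
After multiplying the unknown by $\kappa_s^{1/(q-p)}$, equation \eqref{critical} becomes
\begin{equation}\label{eq}
\int J_p(Du)\,D\varphi\,d\mu=\int u^{q-1}\varphi\,dx\qquad\text{for all }\varphi\in D^{s,p}(\R^N).
\end{equation}
The space $C_c^\infty(\R^N)$ is dense in $D^{s,p}(\R^N)$ \cite[Theorem 2.1]{BMS}. We also use the following results.

\begin{theorem}[\cite{BMS,LSW}]\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] Extremals of \eqref{sobolev} exist. Up to a translation and a constant factor, each is a positive, radial, non-increasing solution of \eqref{eq}.
\item[(b)] Positive, radial, non-increasing solutions of \eqref{eq} in $D^{s,p}(\R^N)$ are bounded and continuous.
\item[(c)] Every positive solution of \eqref{eq} in $D^{s,p}(\R^N)$ is radially decreasing about some point.
\end{enumerate}
\end{theorem}

For (a) see \cite[Proposition 3.1 and Corollary 3.7]{BMS}. Part (b) is \cite[Proposition 3.2]{BMS}, which is stated for extremals, but whose proof uses only the equation and radial monotonicity. Part (c) is \cite[Theorem 1.1]{LSW}.

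\begin{theorem}[\cite{MS,BBM,Po}]\label{bbm}
We have $S_s\ge c>0$. If $s_n\to1$ and $\E_n(w_n)+\|w_n\|_q\le C$, then a subsequence of $w_n$ converges in $L^p_{\rm loc}(\R^N)$ and a.e. to some $w\in D^{1,p}(\R^N)$, and $\|\nabla w\|_p^p\le\liminf_n\E_n(w_n)$.
\end{theorem}

We next recall the second variation of the local problem. Denoting by $\nabla_T$ the component of the gradient orthogonal to $x$, we set
\[
\Gamma[\phi]=|\nabla U|^{p-2}\Big(|\partial_r\phi|^2+\frac{|\nabla_T\phi|^2}{p-1}\Big),\qquad \B(\phi)=\int\Gamma[\phi]\,dx.
\]
Let $\HH$ be the completion of $C_c^\infty(\R^N\setminus\{0\})$ for the norm $(\B(\phi)+\int U^{p^*-2}\phi^2)^{1/2}$. We use the same symbol for a quadratic form and its bilinear form. Put
\[
Z_0=U,\qquad Z_i=\partial_iU\quad(1\le i\le N),\qquad Z_{N+1}=\frac N{p^*}\,U+x\cdot\nabla U,
\]
and note that $\int U^{p^*-1}Z_i=0$ for $i\ge1$. By \cite[Proposition 3.1]{FN} (see also \cite{PV}), the form $(p-1)\B$ has discrete spectrum in $L^2(U^{p^*-2}dx)$. Its first eigenvalue is $p-1$, with eigenspace spanned by $Z_0$. The second is $p^*-1$, with eigenspace spanned by $Z_1,\dots,Z_{N+1}$. We use this in the following form.

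\begin{theorem}[\cite{FN}]\label{gap}
For every $\phi\in\HH$,
\[
\Q(\phi):=(p-1)\,\B(\phi)-(p^*-1)\int U^{p^*-2}\phi^2\,dx+\frac{p^*-p}E\Big(\int U^{p^*-1}\phi\,dx\Big)^2\ge0.
\]
Equality holds only if $\phi\in{\rm span}\{Z_0,\dots,Z_{N+1}\}$.
\end{theorem}

We fix $\vartheta_0,\dots,\vartheta_{N+1}\in C_c^\infty(\R^N)$ such that $(\int\vartheta_iZ_l\,dx)_{i,l}$ is the identity matrix.

\begin{definition}
Let $s_n\to1$ and $w_n\in D^{s_n,p}(\R^N)$. We write $w_n\Rightarrow U$ if
\[
\limsup_n\E_n(w_n-\varphi)\longrightarrow0\qquad\text{as }\varphi\in C_c^\infty(\R^N)\text{ tends to }U\text{ in }D^{1,p}(\R^N).
\]
\end{definition}

Since $S_s\ge c$, this implies $w_n\to U$ in $L^p_{\rm loc}(\R^N)$.

\begin{lemma}\label{modulation}
Let $u_n\Rightarrow U$ and $w_n\Rightarrow U$. There are $(\alpha_n,x_n,t_n)\to(1,0,1)$ such that
\[
\phi_n(x)=\alpha_n\,t_n^{N/q}\,w_n(t_nx+x_n)-u_n(x)
\]
satisfies $\E_n(\phi_n)\to0$ and, for large $n$, $\int\phi_n\vartheta_i=0$ for $0\le i\le N+1$. If the condition for $i=0$ is dropped, one can take $\alpha_n=1$.
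\end{lemma}

\begin{proof}
Regard $(\int\phi_n\vartheta_i)_i$ as a function of $(\alpha_n,x_n,t_n)$, and move the change of variables onto $\vartheta_i$. These maps converge in $C^1$ near $(1,0,1)$ to a map which vanishes at that point and has identity Jacobian there. Hence they have zeros converging to $(1,0,1)$. The same argument applies with $\alpha_n=1$ and $i\ge1$. For $\varphi\in C_c^\infty(\R^N)$, the invariance of $\E_n$ gives
\[
\E_n(\phi_n)^{1/p}\le|\alpha_n|\,\E_n(w_n-\varphi)^{1/p}+\E_n(u_n-\varphi)^{1/p}+o(1).
\]
It remains to let $n\to\infty$ and then $\varphi\to U$.
\end{proof}

\subsection{Radial functions}
We identify a radial function with a function on $(0,\infty)$; the symbol $dx$ always denotes Lebesgue measure on $\R^N$. A pair $0<r<\rho$ is identified with the open interval $I=(r,\rho)$, and for radial $f$ we write $Df=f(r)-f(\rho)$. The image of $\mu$ on the set of intervals is $dk=k(r,\rho)\,dr\,d\rho$, where
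\[
k(r,\rho)=2\kappa_s\,(r\rho)^{N-1}\int_{\Sp\times\Sp}\frac{d\omega\,d\omega'}{|r\omega-\rho\omega'|^{N+\sigma}}.
\]
From $|r\omega-\rho\omega'|^2=(\rho-r)^2+r\rho\,|\omega-\omega'|^2$, distinguishing $r\ge\rho/2$ from $r<\rho/2$, we get
\begin{equation}\label{kernel}
k(r,\rho)\asymp\delta\,r^{N-1}(\rho-r)^{-1-\sigma}\qquad\text{for all }0<r<\rho.
\end{equation}
Since $\int_{\Sp}|\omega_1|^pd\omega=2\int_{\R^{N-1}}(1+|z|^2)^{-(N+p)/2}dz$, the same formula gives
\begin{equation}\label{kernel2}
k(r,r+h)=\delta\,h^{-1-\sigma}\big(|\Sp|\,r^{N-1}+o(1)\big)\qquad\text{as }(h,s)\to(0,1),
\end{equation}
locally uniformly in $r>0$.

Let $\{Y\}$ be a real basis of spherical harmonics, orthonormal for the normalized measure on $\Sp$, and let $\ell=\ell(Y)$ be the degree of $Y$. We write
\[
\phi(r\omega)=\sum_Y\phi_Y(r)\,Y(\omega),\qquad \phi_{\ge L}=\Big(\sum_{\ell(Y)\ge L}\phi_Y^2\Big)^{1/2}.
\]

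\begin{lemma}\label{harmonics}
There are kernels $k=k_0\ge k_1\ge k_2\ge\dots\ge0$ such that, for $r<\rho$,
\begin{multline*}
2\kappa_s(r\rho)^{N-1}\int_{\Sp\times\Sp}\frac{(\phi(r\omega)-\phi(\rho\omega'))^2}{|r\omega-\rho\omega'|^{N+\sigma}}\,d\omega\,d\omega'\\
=\sum_Y\Big[k_\ell\,(D\phi_Y)^2+(k-k_\ell)\big(\phi_Y(r)^2+\phi_Y(\rho)^2\big)\Big].
\end{multline*}
If $\phi\in D^{s,p}(\R^N)$, then the radial functions $\phi_Y$ and $\phi_{\ge L}$ belong to $D^{s,p}(\R^N)$.
\end{lemma}

\begin{proof}
The identity is the Funk--Hecke formula. The kernel $|r\omega-\rho\omega'|^{-N-\sigma}$ is a positive superposition of the kernels $e^{t\,\omega\cdot\omega'}$, $t>0$. The eigenvalue of the latter in degree $\ell$ is $(2\pi)^{N/2}t^{1-N/2}I_{\ell+N/2-1}(t)$, and modified Bessel functions are positive and decrease with their order. This gives the inequalities between the $k_\ell$.

For $Y$ extended as a $0$-homogeneous function, $\kappa_s\int|DY|^p|x-y|^{-N-\sigma}dy\le C_Y|x|^{-\sigma}$. By the fractional Hardy inequality \cite{FS}, multiplication by $Y$ therefore preserves $D^{s,p}(\R^N)$. So does averaging over rotations. Thus $\phi_Y$ and $w=\phi-\sum_{\ell<L}\phi_YY$ lie in $D^{s,p}(\R^N)$. Finally $\phi_{\ge L}(x)=\|w(Ox)\|_{L^2(dO)}$, where $dO$ is the Haar probability measure of the rotation group. Hence $|D\phi_{\ge L}|^p\le\int|w(Ox)-w(Oy)|^pdO$ and $\|\phi_{\ge L}\|_q\le\|w\|_q$.
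\end{proof}

\section{Properties of radial solutions}\label{sec3}

\subsection{Basic properties}
We call \emph{profile} a positive, radial, non-increasing solution $u\in D^{s,p}(\R^N)$ of \eqref{eq} with $u(0)=1$. By Theorem \ref{known}(b), the last condition can always be achieved through the scaling $t^{N/q}u(t\,\cdot)$. Given a profile, we denote by $|du|$ its variation measure on $(0,\infty)$, and we set
\[
m(b)=\int_{B_b}u^{q-1}dx\le Cb^N,\qquad dj=(Du)^{p-1}dk.
\]
Thus $j$ is a positive measure on the set of intervals.

\begin{lemma}[Flux identity]\label{flux}
We have $j(\{I\ni b\})\le m(b)$ for all $b>0$. Equality holds for a.e.\ $b$, and also for $|du|$-a.e.\ $b$. Moreover, for $0<b<b'$,
\begin{equation}\label{locenergy}
\int_{\{I\subset(b,b')\}}Du\,dj\le m(b')\big(u(b)-u(b')\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a bounded Borel function with compact support in $(0,\infty)$, and let $\nu=\chi\,db$ or $\nu=\chi\,|du|$. The function $\varphi(x)=\nu((|x|,\infty))$ has compact support, and either it is Lipschitz or $|D\varphi|\le C|Du|$. So it is admissible in \eqref{eq}. Since $D\varphi=\nu(I)$, Tonelli's theorem gives
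\[
\int j(\{I\ni b\})\,d\nu(b)=\int m\,d\nu.
\]
This proves the two equalities. The inequality for all $b$ follows, because $m$ is continuous and $b\mapsto j(\{I\ni b\})$ is lower semicontinuous. Integrating it against $|du|$ over $(b,b')$ gives \eqref{locenergy}.
\end{proof}

The next estimate is a radial version of the Wolff potential bound of \cite{KMS}, with a constant uniform in $s$.

\begin{lemma}\label{wolff}
For $0<r\le b$,
\[
1-u(b)\le C\,b^{\frac\sigma{p-1}},\qquad u(r)-u(b)\le C\,m(3b)^{\frac1{p-1}}\,r^{-\beta}.
\]
\end{lemma}

\begin{proof}
For $0<h<b/2$, monotonicity gives $\int_{b/2}^{2b}(u(t)-u(t+h))\,dt\ge h\,(u(b)-u(2b))$. By Lemma \ref{flux}, \eqref{kernel} and Jensen's inequality,
\begin{align*}
3b\,m(3b)\ge\int_{\{I\subset(0,3b)\}}|I|\,dj&\ge c\,\delta\,b^{N-1}\int_0^{b/2}h^{-\sigma}\int_{b/2}^{2b}\big(u(t)-u(t+h)\big)^{p-1}dt\,dh\\
&\ge c\,b^{N+1-p}\big(u(b)-u(2b)\big)^{p-1}\,\delta\int_0^{b/2}h^{\delta-1}dh.
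\end{align*}
Thus $u(b)-u(2b)\le C\,m(3b)^{1/(p-1)}b^{-\beta}$ for all $b>0$. Both estimates follow by summing over dyadic radii.
\end{proof}

\begin{lemma}[Localized Pohozaev inequality]\label{poho}
For every $b>0$,
\[
m(b)\le C\,\Big[m(6b)\,\frac{u(b)-u(6b)}{u(b)}+\delta\,b^{-\sigma}\int_{B_{3b}}u^{p-1}dx+b^Nu(b)^{q-1}\Big].
\]
\end{lemma}

\begin{proof}
Let $X(x)=\eta(x/b)\,x$, where $\eta\in C_c^\infty(B_3)$ is fixed and equals $1$ on $B_2$. Let $\Phi_t$ be the flow of $X$, and set $v_t=v\circ\Phi_t^{-1}$ for $v\in D^{s,p}(\R^N)$. A change of variables (compare \cite{DFW}) shows that $\frac d{dt}\E_s(v_t)|_{t=0}=\int|Dv|^p\,\Xi\,d\mu$, where
\[
\Xi={\rm div}X(x)+{\rm div}X(y)-(N+\sigma)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
We have $|\Xi|\le C$, and $\Xi=0$ when both points lie outside $B_{3b}$.

Since $u$ is continuous and locally of bounded variation, $\|u_t-u\|_\infty\to0$ and $\|u_t-u\|_1=O(t)$. Hence
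\[
\int u^{q-1}(u_t-u)\,dx=\frac1q\int(u_t^q-u^q)\,dx+o(t)=\frac tq\int u^q\,{\rm div}X\,dx+o(t).
\]
By convexity, $u$ minimizes $v\mapsto\frac1p\E_s(v)-\int u^{q-1}v$. Therefore
\[
\frac1p\int|Du|^p\,\Xi\,d\mu=\frac1q\int u^q\,{\rm div}X\,dx\ge\frac Nq\int_{B_b}u^q\,dx-Cb^Nu(b)^q.
\]
Let $w=(u-u(b))_+$. For small $t$ the function $w_t$ is a dilation of $w$. Using this, and then \eqref{eq} with $\varphi=w$, we get
\[
\frac1p\int|Dw|^p\,\Xi\,d\mu=\frac Nq\,\E_s(w)\le\frac Nq\int Dw\,dj=\frac Nq\Big(\int_{B_b}u^q\,dx-u(b)\,m(b)\Big).
\]
We subtract the last two estimates. On every interval $0\le(Du)^p-(Dw)^p\le p\,(Du)^{p-1}D(u-w)$, so
\[
u(b)\,m(b)\le C\int_{\{r<3b\}}D(u-w)\,dj+Cb^Nu(b)^q.
\]
Now $D(u-w)\le|du|(I\cap(b,6b))+u(b)\mathbf 1_{\{\rho>6b\}}$. By Lemma \ref{flux}, the first term contributes at most $m(6b)(u(b)-u(6b))$. For the second, \eqref{kernel} gives
\[
j(\{r<3b,\ \rho>6b\})\le C\delta\,b^{-\sigma}\int_{B_{3b}}u^{p-1}dx.\qedhere
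\]
\end{proof}

\subsection{Convergence and decay estimates}
In the rest of this section and in Section \ref{sec4}, we assume that $s_n\to1$ and that $u_n$ is an arbitrary profile for $s=s_n$. The corresponding objects are denoted by $m_n$ and $j_n$.

\begin{proposition}\label{conv}
We have $u_n\to U$ uniformly in $\R^N$.
\end{proposition}

\begin{proof}
By Helly's theorem, along a subsequence $u_n\to u$ pointwise and $|du_n|\to|du|$ vaguely. Then $m_n\to m$ locally uniformly, where $m(b)=\int_{B_b}u^{p^*-1}$. Lemma \ref{wolff} gives $u(0^+)=1$.

We identify $u$ by Minty's monotonicity argument. Fix $\lambda\ge0$ and $0\le\chi\in C_c^1((0,\infty))$, and put $\nu_n=|du_n|-\lambda\,db$. Since $\nu_n(I)=Du_n-\lambda|I|$,
\[
\int_{\{|I|<\varepsilon\}}\big((Du_n)^{p-1}-(\lambda|I|)^{p-1}\big)\,\chi(r)\,\nu_n(I)\,dk\ge0.
\]
For small $\varepsilon$, replacing $\chi(r)\nu_n(I)$ by $\int_I\chi\,d\nu_n$ produces an error at most
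\[
C\varepsilon\int_{\{I\subset K\}}\big((Du_n)^p+|I|^p\big)\,dk\le C\varepsilon.
\]
Here $K\subset(0,\infty)$ is a fixed compact interval, and we used \eqref{locenergy} and \eqref{kernel}. By Fubini's theorem,
\[
\int\chi(b)\Big[j_n(\{I\ni b,\ |I|<\varepsilon\})-\lambda^{p-1}\int_{\{I\ni b,\ |I|<\varepsilon\}}|I|^{p-1}dk\Big]d\nu_n(b)\ge-C\varepsilon.
\]
By Lemma \ref{flux} and \eqref{kernel}, the first term in brackets is $m_n(b)+O(\delta\varepsilon^{-\sigma})$ for $|\nu_n|$-a.e.\ $b\in K$. The inner integral tends to $|\Sp|b^{N-1}$ uniformly on $K$. This follows from \eqref{kernel} and \eqref{kernel2}, because $\delta h^{\delta-1}dh$ on $(0,\varepsilon)$ tends to the unit mass at $0$. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain the inequality of measures
\[
\big(g^{p-1}-\lambda^{p-1}\big)\big(|du|-\lambda\,db\big)\ge0,\qquad g(b):=\Big(\frac{m(b)}{|\Sp|\,b^{N-1}}\Big)^{\frac1{p-1}}.
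\]
Thus $|du|\le\lambda\,db$ on $\{g<\lambda\}$ and $|du|\ge\lambda\,db$ on $\{g>\lambda\}$. As $g$ is continuous and $\lambda$ is arbitrary, $|du|=g\,db$. In other words,
\[
u(r)=1-\int_0^r\Big(b^{1-N}\int_0^bt^{N-1}u(t)^{p^*-1}dt\Big)^{\frac1{p-1}}db.
\]
The function $U$ solves the same equation. For both functions, $b^{-N}\int_0^bt^{N-1}u^{p^*-1}dt$ is bounded away from zero on bounded intervals. On such intervals we therefore have $|u-U|(r)\le C\int_0^r\sup_{(0,b)}|u-U|\,db$, and Gronwall's lemma gives $u=U$. So the whole sequence converges. The convergence is uniform because the $u_n$ are monotone, and $U$ is continuous and vanishes at infinity.
\end{proof}

\begin{proposition}[Uniform decay]\label{decay}
For large $n$ we have $u_n(x)\le C\,(1+|x|)^{-\beta}$ in $\R^N$.
\end{proposition}

\begin{proof}
Let $M=1+\int U^{p^*-1}dx$ and $R_n=\sup\{b:m_n(18b)\le M\}\in(0,\infty]$. By Proposition \ref{conv}, $R_n\to\infty$. By Lemma \ref{wolff},
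\[
u_n(b)-u_n(6b)\le Cb^{-\beta}\qquad\text{for }b<R_n.
\]
Fix $\Lambda>\sup_b b^{\beta_*}U(b)$. Suppose that, along a subsequence, $b^\beta u_n(b)$ reaches the value $\Lambda$ for the first time at some $b_n<R_n$. Then $b_n\to\infty$ by Proposition \ref{conv}, and $\int_{B_{3b_n}}u_n^{p-1}\le C\Lambda^{p-1}b_n^\sigma$. Lemma \ref{poho} and \eqref{exponents} yield
\[
c\le m_n(1)\le m_n(b_n)\le C\Big[\frac1\Lambda+\delta\,\Lambda^{p-1}+\Lambda^{q-1}b_n^{-\frac\sigma{p-1}}\Big].
\]
If $\Lambda$ is chosen large in terms of $N$ and $p$, this fails as $n\to\infty$. Hence $u_n(b)\le\Lambda b^{-\beta}$ on $(0,R_n)$ for large $n$. By monotonicity, $u_n\le C(1+b)^{-\beta}$ on $(0,18R_n)$.

If $R_n$ were finite along a subsequence, \eqref{exponents} and dominated convergence would give $M=m_n(18R_n)\to M-1$. So $R_n=\infty$ for large $n$.
\end{proof}

We now introduce the linearized energy at $u_n$ and its density:
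\[
\Gamma_n[\phi](x)=\kappa_{s_n}\int_{\R^N}\frac{|Du_n|^{p-2}(D\phi)^2}{|x-y|^{N+\sigma}}\,dy,\qquad \B_n(\phi)=\int|Du_n|^{p-2}(D\phi)^2\,d\mu.
\]
By H\"older's inequality,
\begin{equation}\label{holder}
\B_n(\phi)\le\E_n(u_n)^{1-2/p}\,\E_n(\phi)^{2/p}.
\end{equation}

\begin{corollary}\label{strong}
We have $\E_n(u_n)=\int u_n^q\to E$ and $u_n\Rightarrow U$. Moreover $S_s\to\mathcal S_p$ as $s\to1$. If $\zeta$ is bounded and smooth in $\R^N\setminus\{0\}$, then $\Gamma_n[\zeta]\to\Gamma[\zeta]$ in $L^1_{\rm loc}(\R^N\setminus\{0\})$. If $\zeta\in C_c^\infty(\R^N)$, then $\B_n(\zeta)\to\B(\zeta)$.
\end{corollary}

\begin{proof}
The first limit follows from \eqref{eq} and dominated convergence. Applied to extremal profiles, it gives $S_{s_n}=\E_n(u_n)^{1-p/q}\to\mathcal S_p$. For $\varphi\in C_c^\infty(\R^N)$, \eqref{el1} and \eqref{eq} give
\[
c\,\E_n(\varphi-u_n)\le\E_n(\varphi)+(p-1)\,\E_n(u_n)-p\int u_n^{q-1}\varphi\,dx.
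\]
The right-hand side tends to $\|\nabla\varphi\|_p^p+(p-1)E-p\int U^{p^*-1}\varphi$, which vanishes as $\varphi\to U$. Thus $u_n\Rightarrow U$.

Let $K\subset\R^N\setminus\{0\}$ be compact. If $u_n$ is replaced by $\varphi$ in the definition of $\Gamma_n[\zeta]$, Taylor's formula gives uniform convergence on $K$ to
\[
\int_{\Sp}|\nabla\varphi\cdot\omega|^{p-2}(\nabla\zeta\cdot\omega)^2\,d\omega\Big/\int_{\Sp}|\omega_1|^p\,d\omega.
\]
As $\varphi\to U$ this tends to $\Gamma[\zeta]$ in $L^1(K)$, since $\int|\omega_1|^p=(p-1)\int|\omega_1|^{p-2}\omega_2^2$. The replacement produces an error in $L^1(K)$ at most
\[
\big\||Du_n|^{p-2}-|D\varphi|^{p-2}\big\|_{L^{p/(p-2)}(\mu)}\Big(\int_{K\times\R^N}|D\zeta|^p\,d\mu\Big)^{2/p}.
\]
The second factor is bounded, and the first is small when $\E_n(u_n-\varphi)$ is small. For $\zeta\in C_c^\infty(\R^N)$ the same argument works after integration over all of $\R^N$.
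\end{proof}

\section{The linearized energy}\label{sec4}

\subsection{A Hardy inequality}
We first control the behavior at infinity.

\begin{lemma}\label{hardy}
For large $n$ and all $\phi\in D^{s_n,p}(\R^N)$,
\[
\int u_n^{q-2}\phi^2\,dx\le\B_n(\phi),\qquad \int_{\{|x|>1\}}\frac{\phi^2}{|x|^{\beta(p-2)+\sigma}}\,dx\le C\,\B_n(\phi).
\]
\end{lemma}

\begin{proof}
Write $u=u_n$. By density, \eqref{holder} and Fatou's lemma, we may assume $\phi\in C_c^\infty(\R^N)$. As in the usual ground state representation (see \cite{FS}), we test \eqref{eq} with $\phi^2/u$. This gives
\[
\int u^{q-2}\phi^2\,dx+\int|Du|^{p-2}\frac{P^2}{u(x)u(y)}\,d\mu=\B_n(\phi),\qquad P=\phi(x)u(y)-\phi(y)u(x),
\]
and the first inequality follows. Next, $\phi(x)Du=u(x)D\phi-P$. If $|x|/2<|y|<2|x|$, Proposition \ref{decay} therefore gives
\[
\phi(x)^2(Du)^2\le C|x|^{-2\beta}\Big((D\phi)^2+\frac{P^2}{u(x)u(y)}\Big).
\]
We multiply by $|x|^{2\beta}|Du|^{p-2}$ and integrate. By \eqref{kernel},
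\[
\int|x|^{2\beta}e(|x|)\,\phi^2\,dx\le C\,\B_n(\phi),\qquad e(b):=\delta\int_{b/2}^{2b}\frac{|u(t)-u(b)|^p}{|t-b|^{1+\sigma}}\,dt.
\]

It remains to show that $e(b)\ge c\,b^{-\beta p-\sigma}$ for a.e.\ $b>1$. In the flux identity, split $Du=(u(r)-u(b))+(u(b)-u(\rho))$, and in each term integrate out the endpoint that does not appear. This gives
\[
c\le m_n(b)\le C\delta\int_0^\infty\frac{|u(t)-u(b)|^{p-1}}{|t-b|^\sigma}\,\min\{t,b\}^{N-1}dt.
\]
Since $u(t)^{p-1}\le Ct^{\sigma-N}$ and $\sigma\ge3/2$, the range $t\notin(b/2,2b)$ contributes at most $C\delta$, which is absorbed for large $n$. H\"older's inequality for the measure $\delta|t-b|^{\delta-1}dt$ then gives $c\le b^{N-1}e(b)^{(p-1)/p}b^{\delta/p}$. This is the claim, because $(N-1)p+\delta=(p-1)(\beta p+\sigma)$.
\end{proof}

\subsection{Compactness for radial functions}
The next lemma replaces a lower bound for $|u_n'|$. A point of an interval is always well connected to one of the two endpoints, even when $u_n$ is flat near that point.

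\begin{lemma}[Three-point inequality]\label{three}
For a radial function $f$ let
\[
H(b)=\frac1{b^2}\int_{\{I\ni b\}}r\,\Big[(f(b)-f(r))^2+(f(b)-f(\rho))^2\Big](Du_n)^{p-2}\,dk.
\]
Then $\int_0^\infty H(b)\,db\le C\,\B_n(f)$.
\end{lemma}

\begin{proof}
For $t<t'$ put $A(t,t')=(u_n(t)-u_n(t'))^{p-2}(f(t)-f(t'))^2$. If $r<b<\rho$, one of the increments $u_n(r)-u_n(b)$ and $u_n(b)-u_n(\rho)$ is at least $Du_n/2$. The increment of $f$ on the other subinterval is bounded by the sum of its increments on this one and on $I$. Hence
\[
\big[(f(b)-f(r))^2+(f(b)-f(\rho))^2\big](Du_n)^{p-2}\le C\big[A(r,b)+A(b,\rho)+A(r,\rho)\big].
\]
In each of the three terms we integrate out the missing variable. By \eqref{kernel},
\[
\frac r{b^2}\int_b^\infty k(r,\rho)\,d\rho\le Ck(r,b),\qquad \frac1{b^2}\int_0^br\,k(r,\rho)\,dr\le Ck(b,\rho),\qquad \int_r^\rho\frac r{b^2}\,db\le1.
\]
So each term is at most $C\int A\,dk=C\,\B_n(f)$.
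\end{proof}

\begin{proposition}\label{radial}
Let $f_n\in D^{s_n,p}(\R^N)$ be radial, with $\B_n(f_n)\le C$. Then a subsequence converges in $L^2_{\rm loc}(\R^N)$ to a function $f\in H^1_{\rm loc}((0,\infty))$. Along it,
\[
\B(f)\le\liminf_n\B_n(f_n),\qquad \B_n(f_n,\xi)\to\B(f,\xi)\quad\text{for all }\xi\in C_c^\infty((0,\infty)).
\]
\end{proposition}

\begin{proof}
Fix $R>0$; constants may depend on $R$. For $b\le R$ and large $n$ we have $m_n(b)\asymp b^N$ and $m_n'(b)\le Cb^{N-1}$. By Lemma \ref{hardy}, $f_n$ is bounded in $L^2(B_R)$.

\smallskip\noindent\emph{Step 1: the flux is carried by small increments.} We claim that
\begin{equation}\label{tau}
\tau_n:=\sup_{0<b\le R}\ b^{1-N}\int_{\{I\ni b\}}\frac{Du_n}r\,dj_n\longrightarrow0.
\end{equation}
By \eqref{kernel}, the intervals with $|I|\ge\varepsilon$ contribute at most $C\delta\varepsilon^{-\sigma}$. On the others $Du_n\le C\varepsilon+o(1)$, by Proposition \ref{conv}. An interval containing $b$ with $2^{-i-1}b\le r<2^{-i}b$ also contains $2^{-i}b$. So Lemma \ref{flux} gives
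\[
\int_{\{I\ni b\}}\frac{dj_n}r\le\sum_{i\ge0}\frac{2^{i+1}}b\,m_n(2^{-i}b)\le Cb^{N-1}.
\]
Thus $\limsup_n\tau_n\le C\varepsilon$, and \eqref{tau} follows.

\smallskip\noindent\emph{Step 2: averaging.} Let $L_I$ be the affine function which agrees with $f_n$ at the endpoints of $I$. Define
\[
\bar f_n(b)=\frac1{m_n(b)}\int_{\{I\ni b\}}L_I(b)\,dj_n,\qquad G_n(b)=-\int_{\{I\ni b\}}\frac{Df_n}{|I|}\,dj_n.
\]
The estimates below show in particular that these integrals converge absolutely for a.e.\ $b$, with locally integrable bounds. Let $H_n$ be the function of Lemma \ref{three} for $f=f_n$. By the Cauchy--Schwarz inequality,
\[
\Big(\int_{\{I\ni b\}}|f_n(b)-L_I(b)|\,dj_n\Big)^2\le b^2H_n(b)\cdot\tau_n\,b^{N-1}\qquad\text{for }b\le R.
\]
By Lemma \ref{flux}, $j_n/m_n(b)$ is a probability measure on $\{I\ni b\}$ for a.e.\ $b$. Hence $b^{N-1}|f_n-\bar f_n|^2\le C\tau_nH_n$, and
\begin{equation}\label{close}
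\|f_n-\bar f_n\|_{L^2(B_R)}^2\le C\tau_n.
\end{equation}

Let $R_i=2^{-i}R$ and $K_i=[R_{i+1},R_i]$. An interval meeting $K_i$ either lies in $K_i$ or contains one of its endpoints. So \eqref{locenergy} and \eqref{tau} give
\[
\int_{\{I\cap K_i\ne\emptyset\}}Du_n\,dj_n\le CR_i^N\big(1-u_n(R_i)+\tau_n\big).
\]
By Tonelli's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{Gbound}
\Big(\int_{K_i}|G_n|\,db\Big)^2\le CR_i^N\big(1-u_n(R_i)+\tau_n\big)\int\frac{|I\cap K_i|}{|I|}\,(Du_n)^{p-2}(Df_n)^2\,dk.
\end{equation}
The sum over $i$ of the last integrals is at most $\B_n(f_n)$.

Now let $\chi\in C_c^\infty((0,\infty))$. On every interval,
\[
-D(\chi f_n)=\int_I(\chi L_I)'\,db=\int_I\chi'L_I\,db-\frac{Df_n}{|I|}\int_I\chi\,db.
\]
Testing \eqref{eq} with $\chi f_n$ and using Fubini's theorem, we obtain
\begin{equation}\label{derivative}
(m_n\bar f_n)'=m_n'f_n+G_n
\end{equation}
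in the sense of distributions. In particular $\bar f_n$ is locally absolutely continuous, and $m_n\bar f_n'=m_n'(f_n-\bar f_n)+G_n$.

\smallskip\noindent\emph{Step 3: compactness.} Put
\[
v_i=R_i^{N/2}\int_{K_i}|\bar f_n'|\,db,\qquad z_i=R_i^{N/2}\sup_{K_i}|\bar f_n|,\qquad T_{l,n}=\sum_{i\ge l}z_i^2.
\]
The formula for $\bar f_n'$, \eqref{close} and \eqref{Gbound} give
\[
\sum_{i\ge l}v_i^2\le C\big(1-u_n(R_l)+\tau_n\big).
\]
Since $\bar f_n$ is bounded in $L^2(B_R)$, we get $z_0\le C$. Moreover $z_i\le2^{-N/2}z_{i-1}+v_i$, so $z_i^2\le\frac12z_{i-1}^2+2v_i^2$. Summing, we find $T_{0,n}\le C$ and
\[
T_{l,n}\le\tfrac12\,T_{l-1,n}+C\big(1-u_n(R_l)+\tau_n\big).
\]
It follows that $\lim_l\limsup_nT_{l,n}=0$. As $\|\bar f_n\|_{L^2(B_{R_l})}^2\le CT_{l,n}$, no mass concentrates at the origin. On each $K_i$ the sequence $\bar f_n$ is bounded in $W^{1,1}$. Hence $\bar f_n$ is precompact in $L^2(B_R)$, and so is $f_n$ by \eqref{close}. A diagonal argument gives a subsequence along which $f_n\to f$ and $\bar f_n\to f$ in $L^2_{\rm loc}(\R^N)$.

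\smallskip\noindent\emph{Step 4: the limit form.} We have $m_n\to m:=|\Sp|\,b^{N-1}|U'|^{p-1}$ locally in $C^1$. By \eqref{derivative}, $G_n\to mf'$ in the sense of distributions.

Given $\chi\in C_c^\infty((0,\infty))$, let $\chi_I$ be its average on $I$, and let $\xi(b)=\int_b^\infty\chi\,|U'|\,dt$. Then $\xi\in C_c^\infty(\R^N)$. We claim that
\begin{equation}\label{chain}
\|D\xi-\chi_I\,Du_n\|_{L^p(dk)}\to0.
\end{equation}
Since $u_n\Rightarrow U$, it suffices to prove this with $u_n$ replaced by a radial $\varphi\in C_c^\infty(\R^N)$ equal to $U$ near the support of $\chi$. In that case $D\xi-\chi_ID\varphi=\int_I(\chi_I-\chi)\varphi'\,db$. This vanishes unless $I$ meets the support of $\chi$, and it is $O(\min\{|I|^2,1\})$. By \eqref{kernel}, its $p$-th power has integral $O(\delta)$. This proves \eqref{chain}.

By \eqref{chain} and H\"older's inequality,
\[
\B_n(f_n,\xi)=\int\chi_I\,Df_n\,dj_n+o(1)=-\int\chi\,G_n\,db+o(1)\longrightarrow\big\langle f',\,|\Sp|\,b^{N-1}|U'|^{p-2}\xi'\big\rangle.
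\]
By Corollary \ref{strong}, the square of this limit is at most $\liminf_n\B_n(f_n)\cdot\int|U'|^{p-2}|\xi'|^2dx$. Since $\xi'$ is an arbitrary element of $C_c^\infty((0,\infty))$, the Riesz representation theorem gives the remaining assertions.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{compact}
Let $\psi_n\in D^{s_n,p}(\R^N)$ satisfy $\B_n(\psi_n)\le1$. There is $\psi\in\HH$ such that, along a subsequence,
\begin{equation}\label{L2}
\psi_n\to\psi\ \text{ in }L^2_{\rm loc}(\R^N),\qquad u_n^{\frac q2-1}\psi_n\to U^{\frac{p^*}2-1}\psi\ \text{ in }L^2(\R^N).
\end{equation}
Moreover, for any measurable sets $\Omega_n\subset\R^{2N}$ with $\int_{\Omega_n}|Du_n|^pd\mu\to0$,
\begin{equation}\label{liminf}
\liminf_n\int_{\Omega_n^c}|Du_n|^{p-2}(D\psi_n)^2\,d\mu\ge\B(\psi).
\end{equation}
\end{theorem}

\begin{proof}
Let $W_{\ell,n}$ be the radial function defined by
\[
\int W_{\ell,n}\,h\,dx=\int(Du_n)^{p-2}\big(h(r)+h(\rho)\big)\,d(k-k_\ell)\qquad\text{for all radial }h\ge0.
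\]
By Lemma \ref{harmonics}, $W_{\ell,n}$ increases with $\ell$ and is the spherical mean of $\Gamma_n[Y]$, for any $Y$ of degree $\ell$. Hence Corollary \ref{strong} gives
\[
W_{\ell,n}\to W_\ell:=\frac{\ell(\ell+N-2)}{p-1}\,\frac{|\nabla U|^{p-2}}{|x|^2}\qquad\text{in }L^1_{\rm loc}(\R^N\setminus\{0\}).
\]
Lemma \ref{harmonics} also gives
\begin{equation}\label{split}
\B_n(\phi)=\sum_Y\Big[\int(Du_n)^{p-2}(D\phi_Y)^2\,dk_\ell+\int W_{\ell,n}\,\phi_Y^2\,dx\Big].
\end{equation}
Since $(D\phi_Y)^2\le2(\phi_Y(r)^2+\phi_Y(\rho)^2)$, it follows that
\[
\B_n(\phi_{\ge L})\le\sum_Y\B_n(\phi_Y)\le2\,\B_n(\phi),\qquad \int W_{L,n}\,\phi_{\ge L}^2\,dx\le\B_n(\phi).
\]

\smallskip\noindent\emph{Convergence.} By Proposition \ref{radial} and a diagonal argument, all the sequences $(\psi_n)_Y$ and $(\psi_n)_{\ge L}$ converge in $L^2_{\rm loc}(\R^N)$ along a common subsequence. Near the origin $|\nabla U|\asymp|x|^{1/(p-1)}$, so $W_L\ge c_RL^2$ on $B_R$. Fatou's lemma then gives
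\[
\lim_n\|(\psi_n)_{\ge L}\|_{L^2(B_R)}^2\le C_R\,L^{-2}.
\]
Thus $\psi_n$ converges in $L^2_{\rm loc}(\R^N)$ to some $\psi$. By Proposition \ref{decay}, \eqref{exponents} and Lemma \ref{hardy},
\[
\int_{\{|x|>R\}}u_n^{q-2}\psi_n^2\,dx\le CR^{-\frac1{p-1}}\qquad\text{for }R>1.
\]
This proves \eqref{L2}.

\smallskip\noindent\emph{The limit belongs to $\HH$.} By Proposition \ref{radial} and Fatou's lemma,
\[
\B(\psi)=\sum_Y\Big[\B(\psi_Y)+\int W_\ell\,\psi_Y^2\,dx\Big]\le3.
\]
In particular $\psi\in H^1_{\rm loc}(\R^N\setminus\{0\})$. At infinity $|\nabla U|^{p-2}|x|^{-2}\asymp|x|^{-\beta_*(p-2)-p}$, so Lemma \ref{hardy} gives
\[
\int_{\{|x|>1\}}|\nabla U|^{p-2}|x|^{-2}\psi^2\,dx<\infty.
\]
We can therefore cut off $\psi$ at infinity with a small error in the norm of $\HH$. We can then truncate its values, cut it off near the origin (as $N\ge3$) and mollify. Hence $\psi\in\HH$.

\smallskip\noindent\emph{The lower bound.} Let $\zeta=\xi(r)Y(\omega)$ with $\xi\in C_c^\infty((0,\infty))$, and let $f_n=(\psi_n)_Y$. Polarizing \eqref{split},
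\[
\B_n(\psi_n,\zeta)=\B_n(f_n,\xi)+\int W_{\ell,n}f_n\,\xi\,dx-\int(Du_n)^{p-2}Df_n\,D\xi\,d(k-k_\ell).
\]
The first term tends to $\B(\psi_Y,\xi)$ by Proposition \ref{radial}. The second tends to $\int W_\ell\,\psi_Y\xi$, because $W_{\ell,n}^{1/2}f_n\rightharpoonup W_\ell^{1/2}\psi_Y$ and $W_{\ell,n}^{1/2}\xi\to W_\ell^{1/2}\xi$ in $L^2$. The square of the third is at most
\[
\tfrac12\,\B_n(f_n)\int|Du_n|^{p-2}(D\xi)^2(DY)^2\,d\mu\le C\Big(\int|D\xi\,DY|^p\,d\mu\Big)^{2/p}=O(\delta^{2/p}).
\]
Indeed, $|D\xi\,DY|\le C\min\{|x-y|^2,1\}$, and it vanishes unless $x$ or $y$ lies in the support of $\xi$. So $\B_n(\psi_n,\zeta)\to\B(\psi,\zeta)$ for all finite sums $\zeta$ of such products, and these sums are dense in $\HH$.

For such a sum, the inequality $(D\psi_n)^2\ge2D\psi_nD\zeta-(D\zeta)^2$ and H\"older's inequality give
\[
\int_{\Omega_n^c}|Du_n|^{p-2}(D\psi_n)^2\,d\mu\ge2\,\B_n(\psi_n,\zeta)-\B_n(\zeta)-2\Big(\int_{\Omega_n}|Du_n|^p\,d\mu\Big)^{\frac{p-2}{2p}}\E_n(\zeta)^{\frac1p}.
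\]
The right-hand side tends to $2\B(\psi,\zeta)-\B(\zeta)$. Letting $\zeta\to\psi$ in $\HH$ proves \eqref{liminf}.
\end{proof}

\section{Proof of the main result}\label{sec5}

Uniqueness and stability both rest on the following consequence of Theorem \ref{compact}.

\begin{lemma}\label{blowup}
Let $s_n\to1$ and let $u_n$ be profiles. Let $\phi_n\in D^{s_n,p}(\R^N)\setminus\{0\}$ satisfy $\E_n(\phi_n)\to0$. For $i=1,2$ put
\begin{gather*}
d_n^2=\B_n(\phi_n)+\E_n(\phi_n),\qquad \Lambda_n=\int u_n^{q-1}\phi_n\,dx,\\
X_{i,n}=\int F_i^p(Du_n,D\phi_n)\,d\mu,\qquad V_{i,n}=\int F_i^q(u_n,\phi_n)\,dx.
\end{gather*}
Then $d_n\to0$ and $X_{i,n}\asymp d_n^2$. Along a subsequence, $\phi_n/d_n$ converges in $L^2_{\rm loc}(\R^N)$ to some $\psi\in\HH$, and
\begin{gather*}
\liminf_n\frac{X_{i,n}}{d_n^2}\ge(p-1)\,\B(\psi),\qquad \limsup_n\frac{V_{i,n}}{d_n^2}\le(p^*-1)\int U^{p^*-2}\psi^2\,dx,\\
\lim_n\frac{\Lambda_n}{d_n}=\int U^{p^*-1}\psi\,dx.
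\end{gather*}
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{holder} and \eqref{el1}. Apply Theorem \ref{compact} to $\psi_n=\phi_n/d_n$. Given $\varepsilon>0$, let $\theta$ be as in \eqref{el2} and let $\Omega_n=\{|D\phi_n|>\theta|Du_n|\}$. Then
\[
\int_{\Omega_n}|Du_n|^p\,d\mu\le\theta^{-p}\,\E_n(\phi_n)\to0.
\]
So \eqref{el2} and \eqref{liminf} give the lower bound, as $\varepsilon$ is arbitrary. The upper bound follows from \eqref{el3} and \eqref{L2}, because $\int|\phi_n|^q\le C\,\E_n(\phi_n)^{q/p}=o(d_n^2)$. The last limit follows from \eqref{L2}, because $u_n^{q/2}\to U^{p^*/2}$ in $L^2(\R^N)$.
\end{proof}

With this notation and $E_n=\E_n(u_n)=\int u_n^q$, equation \eqref{eq} gives the exact expansions
\begin{equation}\label{expand}
\E_n(u_n+\phi_n)=E_n+p\,\Lambda_n+\frac p2X_{1,n},\qquad \int|u_n+\phi_n|^q\,dx=E_n+q\,\Lambda_n+\frac q2V_{1,n}.
\end{equation}

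\begin{theorem}\label{unique}
For $s$ sufficiently close to $1$ there is exactly one profile $u_s$. It is an extremal of \eqref{sobolev}.
\end{theorem}

\begin{proof}
An extremal profile exists by Theorem \ref{known}. Suppose that $s_n\to1$ and that $u_n\ne\tilde u_n$ are profiles. By Corollary \ref{strong} and Lemma \ref{modulation}, there are solutions $w_n=t_n^{N/q}\tilde u_n(t_n\cdot+x_n)$ of \eqref{eq} such that $\phi_n=w_n-u_n$ satisfies
\[
\E_n(\phi_n)\to0,\qquad \int\phi_n\vartheta_i\,dx=0\quad\text{for }1\le i\le N+1.
\]
We have $\phi_n\ne0$. Otherwise, comparing maxima would give $t_n=1$, and then $u_n$ and $\tilde u_n$ would be equimeasurable, hence equal.

Let $\psi$ be given by Lemma \ref{blowup}. Subtracting the equations for $w_n$ and $u_n$, tested with $\phi_n$, we get $X_{2,n}=V_{2,n}$. Since $X_{2,n}\ge c\,d_n^2$, it follows that
\[
\psi\ne0,\qquad (p-1)\,\B(\psi)\le(p^*-1)\int U^{p^*-2}\psi^2\,dx.
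\]
As $w_n$ is a solution, the two quantities in \eqref{expand} are equal. Hence $(q-p)\Lambda_n=O(d_n^2)$, which gives $\int U^{p^*-1}\psi=0$. Therefore $\Q(\psi)\le0$, and $\psi=\sum_ia_iZ_i$ by Theorem \ref{gap}. The condition $\int U^{p^*-1}\psi=0$ gives $a_0=0$, and the conditions $\int\psi\,\vartheta_i=0$ give $a_i=0$ for $i\ge1$. This contradicts $\psi\ne0$.
\end{proof}

We denote the deficit by $\mathcal D_s(w)=\E_s(w)-S_s\|w\|_q^p$, and the linearized energy at $u_s$ by $\B_s$.

\begin{proposition}\label{localstab}
There are $s_1<1$ and $c,\varepsilon_1>0$ with the following property. If $s\in(s_1,1)$, $\phi\in D^{s,p}(\R^N)$, $\E_s(\phi)\le\varepsilon_1$ and $\int\phi\,\vartheta_i=0$ for $0\le i\le N+1$, then
\[
\mathcal D_s(u_s+\phi)\ge c\,\big(\B_s(\phi)+\E_s(\phi)\big).
\]
\end{proposition}

\begin{proof}
Otherwise there are $s_n\to1$ and $\phi_n\ne0$, orthogonal to all $\vartheta_i$, with $\E_n(\phi_n)\to0$ and $\mathcal D_{s_n}(u_n+\phi_n)=o(d_n^2)$, where $u_n=u_{s_n}$. Let $\psi$ be given by Lemma \ref{blowup}. We have $S_{s_n}=E_n^{1-p/q}$, $\Lambda_n=O(d_n)$ and $V_{1,n}=O(d_n^2)$. So \eqref{expand} and Taylor's formula for $t\mapsto t^{p/q}$ give
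\[
\frac2p\,\mathcal D_{s_n}(u_n+\phi_n)=X_{1,n}-V_{1,n}+\frac{q-p}{E_n}\,\Lambda_n^2+O(d_n^3).
\]
Dividing by $d_n^2$ and using $X_{1,n}\ge c\,d_n^2$, we find $\psi\ne0$ and $\Q(\psi)\le0$. Since $\psi$ is orthogonal to all $\vartheta_i$, this contradicts Theorem \ref{gap}.
\end{proof}

\begin{remark}[Nondegeneracy]\label{nondeg}
Replacing $\phi$ by $t\phi$ and letting $t\to0$, we obtain
\[
(p-1)\,\B_s(\phi)-(q-1)\int u_s^{q-2}\phi^2\,dx+(q-p)\,\frac{\big(\int u_s^{q-1}\phi\,dx\big)^2}{\int u_s^q\,dx}\ \ge\ c\,\B_s(\phi)
\]
for all $\phi\in D^{s,p}(\R^N)$ orthogonal to $\vartheta_0,\dots,\vartheta_{N+1}$. Thus the second variation of the deficit is coercive, uniformly in $s$, on a subspace whose codimension $N+2$ equals the dimension of the family of extremals.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Set $U_s=\kappa_s^{-1/(q-p)}u_s$. Parts (i) and (ii) follow from Theorems \ref{known} and \ref{unique}.

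Multiplied by $\kappa_s$, inequality \eqref{stability} reads $\mathcal D_s(w)\ge c\inf_{V\in\mathcal M_s}\E_s(w-V)$. If it failed for every choice of $s_0$ and $c$, there would be $s_n\to1$ and $w_n$ with
\[
\mathcal D_{s_n}(w_n)<\frac1n\inf_{V\in\mathcal M_{s_n}}\E_n(w_n-V)\le\frac1n\,\E_n(w_n).
\]
These inequalities are invariant under translations, dilations and nonzero multiples. Since $S_{s_n}\to\mathcal S_p$, Proposition \ref{cc} below allows us to assume $w_n\Rightarrow U$. By Lemma \ref{modulation} we may further assume that $\phi_n=w_n-u_{s_n}$ is orthogonal to all $\vartheta_i$ and that $\E_n(\phi_n)\to0$. Proposition \ref{localstab} then gives $\mathcal D_{s_n}(w_n)\ge c\,\E_n(w_n-u_{s_n})$, a contradiction for large $n$.

For the optimality of the exponent we adapt the example in \cite[Remark 1.2]{FZ}. Fix $s$ and a nonzero $0\le\varphi\in C_c^\infty(\R^N)$, and let $w=U_s-\varepsilon\varphi(\cdot-y)$ with $\varepsilon$ small. As $|y|\to\infty$, the Brezis--Lieb lemma and Fatou's lemma give
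\[
[w]_{s,p}^p\to[U_s]_{s,p}^p+\varepsilon^p[\varphi]_{s,p}^p,\qquad \liminf\|w\|_q\ge\|U_s\|_q.
\]
So for large $|y|$ the deficit of $w$ is $O(\varepsilon^p)$. Every $V\in\mathcal M_s$ has constant sign, so for large $|y|$ we also have
\[
\mathcal S_{p,s}^{-1/p}\,[w-V]_{s,p}\ge\|w-V\|_q\ge\min\{\|w_+\|_q,\|w_-\|_q\}\ge\tfrac12\,\varepsilon\,\|\varphi\|_q.
\]
Letting $\varepsilon\to0$ excludes every exponent smaller than $p$.
\end{proof}

\appendix
\section{Almost extremal functions}\label{app}

We adapt the concentration-compactness argument of Lions \cite{Lions} to a varying order $s$, using Maz'ya's dyadic truncations to rule out vanishing.

\begin{proposition}\label{cc}
Let $s_n\to1$ and let $w_n\in D^{s_n,p}(\R^N)\setminus\{0\}$ satisfy $\E_n(w_n)/\|w_n\|_q^p\to\mathcal S_p$. Then, up to a subsequence, translations, dilations and constant factors, $w_n\Rightarrow U$.
\end{proposition}

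\begin{proof}
We normalize $\|w_n\|_q=1$.

\smallskip\noindent\emph{Step 1: a nonzero limit.} For $i\in\mathbb Z$ let
\[
v_i=\min\big\{(|w_n|-2^{i-1})_+,\,2^{i-1}\big\},\qquad A_i=2^{iq}\,|\{|w_n|>2^i\}|.
\]
Since $\sum_i|Dv_i|\le|Dw_n|$ and $S_s\ge c$, we have $\sum_iA_i^{p/q}\le C\sum_i\E_n(v_i)\le C$. On the other hand $\sum_iA_i\ge c$. Hence $A_i\ge c$ for some $i$. After a dilation preserving the $L^q$ norm, we may assume $A_0\ge c$.

Then $v=v_0$ satisfies $0\le v\le1/2$, $\|v\|_q\ge c$ and $\|v\|_p\le C$. Tile $\R^N$ by unit cubes $Q$, and let $\eta_Q$ be translates of a fixed cut-off function, with $\eta_Q=1$ on $Q$. Then
\[
\sum_Q\|v\|_{L^q(Q)}^p\le C\sum_Q\E_n(\eta_Qv)\le C\big(\E_n(v)+\|v\|_p^p\big)\le C.
\]
As before, $\|v\|_{L^q(Q)}\ge c$ for some $Q$, which we translate to the origin. By Theorem \ref{bbm}, a subsequence of $w_n$ converges in $L^p_{\rm loc}$ and a.e.\ to some $w\in D^{1,p}(\R^N)$ with
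\[
\|\nabla w\|_p^p\le\mathcal S_p,\qquad \theta:=\int|w|^{p^*}dx\in(0,1].
\]

\smallskip\noindent\emph{Step 2: $\theta=1$.} We may assume that $|w_n|^qdx$ converges vaguely to a finite measure. Then $\limsup_n\int_{B_{2R}\setminus B_R}|w_n|^q=o_R(1)$ as $R\to\infty$. Let $\eta\in C_c^\infty(B_{2R})$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_R$ and $|\nabla\eta|\le C/R$. For $M>0$ let $T_M$ be the truncation at the levels $\pm M$, and write $w_n=f_n+g_n+h_n$ with
\[
f_n=T_M(\eta w_n),\qquad g_n=\eta w_n-f_n,\qquad h_n=(1-\eta)\,w_n.
\]
The increments $Df_n$ and $Dg_n$ have the same sign, and $\eta^p+(1-\eta)^p\le1$. So Minkowski's inequality gives
\[
\big(\E_n(f_n)+\E_n(g_n)+\E_n(h_n)\big)^{1/p}\le\E_n(w_n)^{1/p}+\Big(2\int|w_n(x)|^p|D\eta|^p\,d\mu\Big)^{1/p}.
\]
The function $\kappa_{s_n}\int|D\eta|^p|x-y|^{-N-\sigma}dy$ tends to $|\nabla\eta|^p$ uniformly, and it is at most $C_R\,\delta\,|x|^{-N-\sigma}$ for $|x|>4R$. Hence the last integral tends to $\int|w|^p|\nabla\eta|^p$, which is $o_R(1)$ by H\"older's inequality. Since $S_{s_n}\to\mathcal S_p$, we obtain
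\begin{equation}\label{threepieces}
\limsup_n\big(\|f_n\|_q^p+\|g_n\|_q^p+\|h_n\|_q^p\big)\le1+o_R(1).
\end{equation}

By bounded convergence, $\int|f_n|^q\to\int|T_M(\eta w)|^{p^*}$. The functions $|\eta w_n|^q-|g_n|^q$ lie between $0$ and $qM|\eta w_n|^{q-1}$. They are therefore uniformly integrable, and their integrals tend to a limit not exceeding $\theta$. Consequently
\[
\liminf_n\big(\|g_n\|_q^q+\|h_n\|_q^q\big)\ge1-\theta-o_R(1).
\]
Inserting these facts in \eqref{threepieces} and letting $M\to\infty$ and $R\to\infty$, we get $\theta^{p/p^*}+(1-\theta)^{p/p^*}\le1$. Hence $\theta=1$.

\smallskip\noindent\emph{Step 3: conclusion.} The function $w$ is an extremal of \eqref{local}. After a further translation, dilation and multiplication we may assume $w=U$ and $\E_n(w_n)\to E$. For $\varphi\in C_c^\infty(\R^N)$, Clarkson's inequality and Theorem \ref{bbm} give
\[
\limsup_n\E_n\Big(\frac{w_n-\varphi}2\Big)\le\frac{E+\|\nabla\varphi\|_p^p}2-\Big\|\frac{\nabla U+\nabla\varphi}2\Big\|_p^p.
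\]
The right-hand side tends to zero as $\varphi\to U$.
\end{proof}

\end{document}
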